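\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{informal}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\mdmdp}{\textsf{MDMDP}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}

\title{The Trivial Approximation is Optimal:\\ Bayesian Revenue Maximization for an OXS Buyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller has $m$ items and faces one buyer, whose valuation is drawn from an explicit distribution of support $k$. Pricing the grand bundle earns a $1/k$ fraction of the optimal revenue. Collina and Weinberg ruled out a $1/m^{1-\eps}$-approximation for matroid-based valuations with $k\le m$, unless NP $\subseteq$ RP.

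We show that $1/k$ is the exact threshold, even when each valuation is a multiple of the maximum matching size in a bipartite graph (scaled binary OXS). A $(1+\eps)/k$-approximation requires $2^{\Omega(m)}$ value or demand queries for every $k$ from $2$ to $2^{\Omega(m)}$. When valuations are given as circuits and $k$ is any polynomial in $m$, such an approximation implies NP $=$ RP, and for scaled matroid-rank valuations it implies P $=$ NP.

The problem stays hard when the bipartite graphs themselves are the input. There, a $1/k^{1-\eps}$-approximation is NP-hard for every polynomial $k$. A $(1+\eps)/k$-approximation is NP-hard for $k\le m^{\gamma(\eps)}$, and for every polynomial $k$ it would refute the Almost-Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

The complexity of multi-dimensional mechanism design depends heavily on the buyer's valuation class. For an additive or unit-demand buyer with an explicitly listed distribution, a linear program finds the revenue-optimal menu of lotteries~\cite{BCKW10}. For a submodular buyer, no polynomial approximation is possible~\cite{CDW13}. This paper finds the best possible approximation ratio for classes in between.

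The model is as follows. There are $m$ items and one buyer. The input lists $k$ valuations, or \emph{types}, along with their probabilities, and the output is a truthful mechanism. A $1/k$-approximation is trivial: sell the grand bundle at the best of $k$ prices.

The strongest hardness result we know below the submodular class is due to Collina and Weinberg~\cite{CW20}. With $k=m^{1-2\eps/9}$ matroid-based valuations, they rule out a $1/m^{1-\eps}$-approximation with $\poly(m)$ value or demand queries. They also rule it out in polynomial time when the valuations are circuits, unless NP $\subseteq$ RP. Their bound is a polynomial factor away from $1/k$, and it leaves open whether a $1/m$-approximation exists for all $k$. It also does not reach OXS valuations, which are not closed under the truncation their reduction uses. Our first two results settle these questions in both of their input models.

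\begin{informal}[See Theorem~\ref{thm:oracle}]
For scaled binary OXS valuations and every $2\le k\le 2^{cm}$, a $(1+\eps)/k$-approximation requires $2^{cm}$ value or demand queries. Here $c>0$ depends only on $\eps$.
\end{informal}

\begin{informal}[See Theorem~\ref{thm:circuit}]
For every polynomial $k\ge2$ and valuations given as circuits, a $(1+\eps)/k$-approximation is NP-hard for scaled matroid-rank valuations. For scaled binary OXS valuations it implies $\mathrm{NP}=\mathrm{RP}$.
\end{informal}

The ratio is optimal, and so is the range of $k$. Once $k\ge2^{cm}$, the exact optimum can be computed in time $\poly(k)$. For superpolynomial $k$, NP-hardness would put NP in time $2^{n^{o(1)}}$.

A circuit can conceal the structure of a valuation. An OXS bid, however, is normally written as a bipartite graph, and one could hope that seeing the graph helps. Our third result shows that it does not.

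\begin{informal}[See Theorems~\ref{thm:graph} and~\ref{thm:dks}]
Let scaled binary OXS valuations be given as graphs. For every polynomial $k\ge 2$, a $1/k^{1-\eps}$-approximation is NP-hard, and a $(1+\eps)/k$-approximation would refute Almost-ETH. The latter is NP-hard when $k\le m^{\gamma}$, where $\gamma>0$ depends only on $\eps$.
\end{informal}

One statement remains unproved: that $(1+\eps)/k$ is NP-hard for graph input and \emph{every} polynomial $k$. Theorem~\ref{thm:dks} shows that it would follow from NP-hardness of Densest Subgraph with perfect completeness and a polylogarithmic gap.

\subsection{Context and Related Work}

Dobzinski, Fu and Kleinberg~\cite{DFK11} prove that \emph{exact} revenue maximization is NP-hard for an OXS buyer with two types. Theorem~\ref{thm:graph} strengthens this to the optimal factor $(1+\eps)/2$. Cai, Daskalakis and Weinberg~\cite{CDW13} rule out every polynomial factor for submodular valuations. We obtain that conclusion for OXS graphs, assuming only P $\ne$ NP. The reduction of~\cite{CW20} gives each type its own copy of the items, so it needs $k\le m$. We borrow this switching of copies in Section~\ref{sec:few}, but elsewhere our types share items. Hardness for independent items~\cite{DDT14} concerns a different model, in which the support is exponential and is not listed.

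Several of our tools come from earlier work. Geometrically scaled types that want nearly disjoint sets are used in~\cite{BCKW10,HN19} to separate simple from optimal mechanisms. Our revenue lower bound is the gap argument of Hart and Nisan~\cite{HN19} (see also~\cite{PSW22}), and our upper bound is a telescoping argument as in~\cite{DFK11,CDW13}. Matroids with one hidden low-rank set appear in~\cite{GHIM09,SF11}, and are shown to be OXS in~\cite{BCIW12}. Matroids with many such sets are due to Balcan and Harvey~\cite{BH18}. Using list decoding to turn a query bound into computational hardness is an idea of Dobzinski and Vondr\'ak~\cite{DV12}. Joret and Vetta~\cite{JV15} relate dense subgraphs to the rank of transversal matroids.

The main new ingredient, in Section~\ref{sec:graphs}, is a sequence of $m^c$ OXS valuations, for any constant $c$, that increases pointwise on NO instances and allows nearly independent pricing of all types on YES instances.

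\subsection{Summary and Roadmap}

Section~\ref{sec:prelim} defines the problem and states the results we quote. Section~\ref{sec:ladder} gives one condition for low revenue and one for high revenue. Section~\ref{sec:hidden} treats oracles and circuits, and Section~\ref{sec:graphs} treats graphs. Proofs not given in the body are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Valuation Functions and Input}

A \emph{lottery} $X$ is a distribution over sets of items, and $v(X)$ denotes the expected value of its outcome. We use two classes of valuations.
\begin{itemize}
\item Matroid-rank: integer-valued submodular functions $u$ with $u(\emptyset)=0$ and all marginal values in $\{0,1\}$.
\item Binary OXS: there is a bipartite graph between the items and a set of \emph{slots}, and $u(S)$ is the size of a maximum matching from $S$. Such a function is matroid-rank. By K\"onig's theorem,
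\begin{equation}\label{eq:konig}
u(S)=\min_{X\subseteq S}\big(|N(X)|+|S\setminus X|\big),
\end{equation}
where $N(X)$ is the set of neighbors of $X$. A slot adjacent to every item is \emph{universal}.
\end{itemize}
A \emph{scaled} valuation is a positive integer multiple of one of these. Scaled binary OXS valuations are OXS, matroid-based and gross substitutes, so our lower bounds apply to all three classes. We reach a prescribed number of items by adding worthless ones.

\paragraph{Representing Valuation Functions.} A valuation may be given by value and demand \emph{oracles}, by a \emph{circuit} computing it (the explicit input of~\cite{CW20}), or by its \emph{graph} and scale. For scaled matroid-rank valuations, a demand query reduces to $m$ value queries: scan the items by increasing price, and take each one whose marginal value exceeds its price. Our demand oracles break ties by this rule.

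\subsection{Formal Problem Statement}

\noindent\mdmdp\ (Multi-Dimensional Mechanism Design Problem):\\
\textsc{Input}: valuations $v_1,\dots,v_k$ on $m$ items, and their probabilities $q_1,\dots,q_k$.\\
\textsc{Output}: lotteries $X_j$ and prices $p_j$ with $v_j(X_j)-p_j\ge\max\{0,\,v_j(X_i)-p_i\}$ for all $i,j$.\\
\textsc{Objective}: maximize the revenue $\sum_jq_jp_j$, whose optimum is $\opt$.\\
\textsc{Approximation}: an $\alpha$-approximation is an output with revenue at least $\alpha\cdot\opt$.

\medskip
Since $\opt\le\sum_jq_jv_j([m])$, one of the bundle prices $v_j([m])$ earns at least $\opt/k$. A linear program finds $\opt$ in time polynomial in $2^m$ and the input size.

We call $k=k(m)$ \emph{polynomial} if it is computable in time $\poly(m)$ and $2\le k(m)\le m^c$ for a constant $c$. Hardness for such a $k$ refers to instances with exactly $k(m)$ types. Time-bounded algorithms list their lotteries, so their output can be checked. Hence each NP-hardness result below also excludes randomized algorithms with success probability $1/\poly(m)$, unless NP $=$ RP.

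\subsection{Recap of Known Results}

\begin{fact}[\cite{GS99}]\label{f:gs}
Given $N$ points of $\F^2$, all polynomials of degree at most $n$ that pass through more than $\sqrt{nN}$ of them can be listed in deterministic time $\poly(N,n,|\F|)$.
\end{fact}

\begin{fact}[\cite{VV86}]\label{f:vv}
If satisfiability of formulas with at most one satisfying assignment can be decided in randomized polynomial time, then $\mathrm{NP}=\mathrm{RP}$.
\end{fact}

\begin{fact}[Label Cover~\cite{ALMSS98,Raz98}]\label{f:lc}
For each $s>0$ there is an alphabet $\Sigma$ for which the following is NP-hard. Given a bipartite graph with a relation $R_e\subseteq\Sigma^2$ on each edge $e$, decide whether some assignment of symbols to vertices satisfies every edge (YES), or none satisfies more than an $s$ fraction of the edges (NO).
\end{fact}

\begin{fact}[\cite{NN93}]\label{f:nn}
In time $\poly(N,2^t,1/\xi)$ one can list a multiset of vectors in $\{0,1\}^N$ on which any $t$ coordinates are within statistical distance $\xi$ of uniform.
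\end{fact}

\begin{fact}[Expander walks; see~\cite{HLW06}]\label{f:walk}
For an absolute constant $\Delta$ and every perfect square $N$, one can construct in time $\poly(N)$ a $\Delta$-regular multigraph on $N$ vertices with the following property. A random $t$-step walk from a uniform start stays inside any given set of at most $N/4$ vertices with probability at most $2^{-t}$.
\end{fact}

\textsc{Gap-Densest-Subgraph} takes an $n$-vertex graph and an integer $\kappa\ge2$. It asks whether there is a $\kappa$-clique (YES), or every $\kappa$ vertices span at most $\binom\kappa2/\log^5n$ edges (NO). \emph{Almost-ETH} asserts that for no $\gamma>0$ can 3SAT on $n$ variables be decided in time $O(2^{n^{1-\gamma}})$.

\begin{fact}[{\cite[Theorem 1]{Man26}}]\label{f:man}
Under Almost-ETH, \textsc{Gap-Densest-Subgraph} has no polynomial-time algorithm. This holds even with $2^{\sqrt{\log n}}$ in place of $\log^5n$.\footnote{The original version of~\cite{Man26} assumed ETH. We quote the 2026 revision, which reports that ETH has been refuted and uses this weaker hypothesis.}
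\end{fact}

\section{When is Revenue High?}\label{sec:ladder}

Fix $\eps\in(0,1)$. Throughout, $h\ge 8$ is a power of two and $\eta:=1/h$, where $h$ is large enough that
\[
(1+\eps)(1-\eta)(1-5\eta)>1+\eta .
\]
All our instances have the following form.

\begin{definition}[Ladder]
Let $u_1,\dots,u_k$ be nonzero matroid-rank functions with values at most $r$. Their \emph{ladder} is the \mdmdp\ instance with $v_j=h^{j-1}u_j$, in which the buyer's index is at least $j$ with probability $h^{1-j}$.
\end{definition}

The $v_j$ are distinct, and the scales and probabilities have $O(k)$ bits. The revenue of a ladder is governed by two quantities.

\begin{definition}[Leak and Separation]
The \emph{leak} of $u_1,\dots,u_k$ is $\sum_{j<k}\max_S(u_j(S)-u_{j+1}(S))$. The sequence is \emph{$g$-separated} if there are lotteries $Y_0=\emptyset,Y_1,\dots,Y_k$ with $u_j(Y_j)-u_j(Y_i)\ge g>0$ for all $0\le i<j\le k$.
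\end{definition}

The leak is zero exactly when the sequence is pointwise nondecreasing. Passing to a prefix preserves separation and does not increase the leak.

\begin{lemma}\label{lem:ladder}
For a ladder:
\begin{enumerate}
\item A mechanism with lotteries $X_j$ has revenue at most $r+\sum_{j<k}\big(u_j(X_j)-u_{j+1}(X_j)\big)$. In particular, $\opt$ is at most $r$ plus the leak.
\item If the sequence is $g$-separated, then $\opt\ge(1-\eta)kg$.
\end{enumerate}
\end{lemma}

The choice of $h$ now gives the test used in most of our reductions.

\begin{corollary}\label{cor:gap}
If the leak is at most $\eta r$, every mechanism earns at most $(1+\eta)r$. If the sequence is $(1-5\eta)r$-separated, every $(1+\eps)/k$-approximation earns more than $(1+\eta)r$.
\end{corollary}

\section{From Hidden Sets to \mdmdp}\label{sec:hidden}

In this section every $u_j$ looks like the uniform matroid $\min\{r,|S|\}$. One hidden set $H$ contains $k$ nearly disjoint sets of size $r$, and type $j$ has little value for all of them except the $j$th. Write $\rho:=\eta r$. For a set $F$ of items, let
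\begin{equation}\label{eq:flat}
u_F(S):=\min\{r,\ |S|,\ \rho+|S\setminus F|\}.
\end{equation}
By~\eqref{eq:konig} this is binary OXS: take $\rho$ universal slots, and $r-\rho$ slots adjacent to the items outside $F$.

\subsection{Oracles}

\noindent\textbf{Construction One: A Random Function.}
Let $Q:=6h$, $\rho:=\lfloor m/(hQ^2)\rfloor$, $r:=h\rho$ and $\Omega:=[r]\times[Q]$. The items are $\Omega\times[Q]$. Fix sets $A_1,\dots,A_k\subseteq\Omega$ of size $r$ whose pairwise intersections have size at most $\rho$. Let $H$ be the graph of a uniformly random function $\varphi:\Omega\to[Q]$. Put
\[
S_j:=H\cap(A_j\times[Q]),\qquad u_j:=u_{H\setminus S_j}.
\]
Call a set $S$ \emph{revealing} if $u_j(S)\ne\min\{r,|S|\}$ for some $j$.

\begin{lemma}\label{lem:oracle}
The sets $A_j$ exist whenever $k\le2^\rho$. For every $\varphi$ the sequence is $(1-2\eta)r$-separated. Each fixed set is revealing with probability at most $2^{-\rho}$.
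\end{lemma}

\begin{theorem}\label{thm:oracle}
For every $\eps>0$ there is $c>0$ such that the following holds for all large $m$ and all $2\le k\le2^{cm}$. Consider any randomized algorithm making at most $2^{cm}$ value or demand queries. On some instance with $m$ items and $k$ scaled binary OXS valuations, it outputs a $(1+\eps)/k$-approximation with probability at most $2^{-cm}$.
\end{theorem}

\begin{proof}
Take $c=1/(4hQ^2)$, so that $\rho\ge4cm-1$. Replace demand queries by value queries, leaving at most $m2^{cm}$ queries. Fix the algorithm's coins and answer as if every $u_j$ were $\min\{r,|S|\}$. This determines the queries and the output lotteries $X_1,\dots,X_k$, none of which depends on $\varphi$.

With probability at least $1-m2^{cm-\rho}$ no query is revealing, and then the real run has the same output. By Corollary~\ref{cor:gap} and Lemma~\ref{lem:ladder}, that output is a $(1+\eps)/k$-approximation only if
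\[
\eta r<\sum_{j<k}\big(u_j(X_j)-u_{j+1}(X_j)\big)\le r\sum_{j<k}\Pr_{S\sim X_j}[S\text{ is revealing}].
\]
The right side has expectation at most $rk2^{-\rho}$, so by Markov's inequality this happens with probability at most $hk2^{-\rho}$. The success probability is thus at most $(m+h)2^{cm-\rho}\le2^{-cm}$. Averaging over the coins gives one $\varphi$ with this bound.
\end{proof}

\subsection{Circuits}

We now let $H$ encode a satisfying assignment. A formula may have many of these, so we need a matroid with many low-rank sets. The next lemma is a special case of the construction in~\cite{BH18}, and we include a proof.

\begin{lemma}\label{lem:bh}
Let $r=h\rho$, and let $\mathcal F$ be a family of sets, any two of which share at most $\rho/(4h)$ items. For $J\subseteq\mathcal F$ define
\[
\Psi(S,J):=\Big|S\cup\bigcup J\Big|-\sum_{F\in J}(|F|-\rho),\qquad
u_{\mathcal F}(S):=\min\Big\{r,\ \min_{|J|\le2h}\Psi(S,J)\Big\}.
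\]
Then $u_{\mathcal F}$ is matroid-rank. A set $I$ with $|I|\le r$ has $u_{\mathcal F}(I)<|I|$ if and only if $\Psi(I,J)<|I|$ for some nonempty $J$ with $|J|\le2h$, each member of which contains more than $\rho/2$ items of $I$.
\end{lemma}

For $\mathcal F=\emptyset$ this is the uniform matroid, and for $\mathcal F=\{F\}$ it is~\eqref{eq:flat}.

\medskip\noindent\textbf{Construction Two: Satisfying Assignments.}
Let $\Phi$ be a formula on $n$ variables. Let $r$ be the least power of two with $r\ge4h^2n$, and let $\F$ be the field with $r^2$ elements. The items are $\F^2$, so $m=r^4$. Read an assignment $\varphi\in\{0,1\}^n$ as the coefficients of a polynomial of degree less than $n$, and let $H_\varphi\subseteq\F^2$ be its graph.

Identify $\F$ with $\F_r^2$ as a set. Let $A_1,\dots,A_k\subseteq\F$ be graphs of distinct polynomials over $\F_r$ of degree at most $\rho$. For large $n$ there are enough of these, since $r^{\rho+1}$ is superpolynomial in $m$. Put
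\[
S_{\varphi,j}:=H_\varphi\cap(A_j\times\F),\qquad
\mathcal F_j:=\{H_\varphi\setminus S_{\varphi,j}:\varphi\text{ satisfies }\Phi\},\qquad u_j:=u_{\mathcal F_j}.
\]

\begin{lemma}\label{lem:circuit}
Each $u_j$ is matroid-rank, and a circuit for it can be built from $\Phi$ in deterministic polynomial time. If $\Phi$ is unsatisfiable, the leak is zero. Otherwise the sequence is $(1-2\eta)r$-separated.
\end{lemma}

\begin{theorem}\label{thm:circuit}
Fix $\eps>0$ and a polynomial $k$, and let valuations be given as circuits. A $(1+\eps)/k$-approximation to \mdmdp\ is NP-hard for scaled matroid-rank valuations. A polynomial-time $(1+\eps)/k$-approximation for scaled binary OXS valuations implies $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:circuit} and Corollary~\ref{cor:gap}, the revenue of such an approximation decides whether $\Phi$ is satisfiable. If $\Phi$ has at most one satisfying assignment, every $u_j$ is binary OXS, and Fact~\ref{f:vv} applies.
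\end{proof}

\section{From Graph Problems to \mdmdp}\label{sec:graphs}

We turn to valuations given as graphs. Two attempts indicate what is needed.

\medskip\noindent\textbf{Failed Attempt 1.} Write down the graphs of Section~\ref{sec:hidden}. They display $H$, so the seller can read off the optimal menu. We will instead allow the graphs to differ visibly, and arrange that on NO instances these differences only \emph{raise} values from one type to the next.

\medskip\noindent\textbf{Failed Attempt 2.} Give each type its own copy of a hard gadget. This succeeds for small $k$ (Section~\ref{sec:few}), but it uses at least $k$ items. To go further, gadgets must be switched on and off many times over the same items.

Switching a gadget on lowers some values even on a NO instance. We compensate by removing \emph{tokens}, which are slots that were already useless for the affected sets. There is no room for $k$ tokens at once, so we create them while traversing a tree. The tokens of a node are exchanged for tokens of all its children. This is safe because no set is affected by many children.

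\subsection{Few Types}\label{sec:few}

Choose $L$ with $(1-\eta)^L\le\eta^2/4$, and take a Label Cover instance of size $n$ with $s=\eta^2/(4L^2)$. A \emph{label} is a pair of a vertex and a symbol. An \emph{atom} is an edge $e$ together with a pair in $R_e$, and it \emph{uses} the two corresponding labels. A \emph{test} is a pair $(e,\theta)$, where $\theta$ maps the $2|\Sigma|$ labels at the ends of $e$ to $[h]$. The test \emph{marks} the labels mapped to $1$.

For a set $X$ of atoms, let $N^-(X)$ be the set of tests that mark a label used in $X$. Let $N^+(X)$ consist of $N^-(X)$ and all tests $(e,\theta)$ such that $X$ has an atom on $e$. Let $\Omega$ be the set of tests, and form $\Omega'$ by adding $\eta|\Omega|$ dummy elements.

\medskip\noindent\textbf{Construction Three: One Group per Type.}
Let $\xi:=\eta/k$, and let $L'$ be least with $(1-\eta)^{L'}\le\xi/2$. By Fact~\ref{f:nn}, take a multiset $Z$ of vectors in $[h]^k$ on which any $L'$ coordinates are within distance $\xi/2$ of uniform. The slots are $\Omega'\times Z$, and $r$ is their number. The items form $k$ groups, each containing $r$ clones of every atom. In the graph of $u_j$, a clone of atom $x$ in group $i$ is adjacent to:
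\begin{itemize}
\item $N^+(\{x\})\times Z$, if $i\ge j$;
\item $N^-(\{x\})\times Z$ and all slots $(\omega,z)$ with $z_i=1$, if $i<j$.
\end{itemize}

\begin{lemma}\label{lem:few}
There are at most $(nk)^C$ items, where $C$ depends only on $\eps$. On NO instances the leak is at most $\eta r$. On YES instances the sequence is $(1-5\eta)r$-separated.
\end{lemma}

\subsection{Many Types}\label{sec:many}

Let $V$ be a finite set, and let $s<|V|$ and $W$ be positive integers. Let $\mathcal H$ be a multiset of at most $W$ nonempty subsets of $V$, called hyperedges. Write $e_{\mathcal H}(X)$ for the number of hyperedges contained in $X$.

Define a binary OXS valuation $u_{\mathcal H}$ on the items $V\times[W]$, with $r:=W(|V|-s)$ slots. Each hyperedge $D$ gives one slot adjacent to $D\times[W]$, and the other slots are universal.

\begin{lemma}\label{lem:hyper}
If $e_{\mathcal H'}(X)\le e_{\mathcal H}(X)$ whenever $|X|\le s$, then $u_{\mathcal H'}\ge u_{\mathcal H}$ pointwise. If $|X|=s$, then $u_{\mathcal H}((V\setminus X)\times[W])=r-e_{\mathcal H}(X)$.
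\end{lemma}

Here and in Section~\ref{sec:tight} we use the $b$-ary tree of constant depth $d$. A node of depth $\ell$ is a sequence $p\in[b]^\ell$. Types are leaves $j\in[b]^d$, in lexicographic order. We write $j|\ell$ for the prefix of $j$ of length $\ell$.

\medskip\noindent\textbf{Construction Four: Cliques in a Tree.}
Take a \textsc{Clique} instance $(G,\kappa)$ with $n$ vertices and $3\le\kappa\le n$. Put
\[
a:=\tbinom\kappa2-1,\qquad \sigma_\ell:=2^{d-\ell}(\kappa+1),\qquad s:=\sigma_0-1,\qquad W:=d^2bn^2 .
\]
Let $V$ be the disjoint union of $V(G)$, blocks $P_{\ell,i}$ of size $\sigma_\ell$, and fillers $F_\ell$ of size $\sigma_\ell-1-\kappa$, for $\ell\in[d]$ and $i\in[b]$. For a node $p$ of depth $\ell$, let $D_p:=P_{1,p_1}\cup\dots\cup P_{\ell,p_\ell}$.

For a leaf $j$, the multiset $\mathcal H_j$ contains the following for each $\ell\in[d]$ and each child $p$ of $j|(\ell-1)$:
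\begin{itemize}
\item if $p_\ell>j_\ell$: $(d-\ell+1)a$ copies of $D_p$;
\item if $p_\ell=j_\ell$: $a$ copies of $D_p$;
\item if $p_\ell<j_\ell$: the hyperedges $D_p\cup F_\ell\cup e$, one for each $e\in E(G)$.
\end{itemize}
The copies of $D_p$ are the tokens, and the third item is the gadget. We have $|\mathcal H_j|\le W$. Let $u_j:=u_{\mathcal H_j}$.

\begin{lemma}\label{lem:many}
For constant $d$ and $b\ge2$, there are $O(b^2n^3)$ items. If $G$ has no $\kappa$-clique, the leak is zero. Otherwise the sequence is $\frac12(4da)^{-d}$-separated.
\end{lemma}

\subsection{Many Types, with the Optimal Constant}\label{sec:tight}

In Construction Four, a gadget removes only a small part of the value of a set. To remove nearly all of it, we start from a \textsc{Gap-Densest-Subgraph} instance $(G,\kappa)$ with $n$ vertices. Put $b:=n^{4d}$ and $t:=n^3$, and fix a constant power of two $\mu\le\eta/(2d)$.

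\begin{lemma}\label{lem:sets}
For large $n$, the following can be constructed in polynomial time.
\begin{enumerate}
\item A set $\Omega$ of size $O(n^{12})$, and a subset $A_p$ of size $\mu|\Omega|$ for each non-root node $p$. Any two of these subsets share at most $2\mu^2|\Omega|$ points. Any $t$ of them leave fewer than $\eta\mu|\Omega|/n^2$ points uncovered.
\item A multiset $\mathcal Z$ of $b^{O(1)}$ subsets of $V(G)$, where the exponent is an absolute constant. Each vertex lies in at most an $\eta/\kappa$ fraction of them. Each set of more than $\kappa\log^2n$ vertices is disjoint from at most a $b^{-2}$ fraction of them.
\end{enumerate}
\end{lemma}

\noindent\textbf{Construction Five: Dense Subgraphs in a Tree.}
Let $M:=h|\mathcal Z|b^2$ and $r:=\binom\kappa2\mu|\Omega|M$. The items are $E(G)\times\Omega\times[M]$, so each item has an \emph{edge} and a \emph{point}. For a node $p$, let $T_p$ be the set of items whose point lies in no $A_{p'}$ with $p'$ a nonempty prefix of $p$. Put $a_\ell:=t^{d-\ell}r/b^2$. The graph of $u_j$ has $r$ slots, of three kinds.
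\begin{itemize}
\item There are $(1-2\eta)r$ \emph{test slots}, divided equally among the members of $\mathcal Z$. A test slot for $Z$ is adjacent to all items except those in $T_j$ whose edge is disjoint from $Z$.
\item For each $\ell\in[d]$ and each later sibling $p$ of $j|\ell$, there are $a_\ell$ \emph{token slots}, adjacent to the items outside $T_p$.
\item The remaining slots are universal.
\end{itemize}
There are at most $bt^dr/b^2=r/n^d\le\eta r$ token slots, and hence at least $\eta r$ universal slots.

\begin{lemma}\label{lem:tight}
For large $n$ there are at most $b^{C_0}$ items, where $C_0$ is an absolute constant. On NO instances the leak is zero. On YES instances the sequence is $(1-5\eta)r$-separated.
\end{lemma}

\subsection{Putting Everything Together}

\begin{theorem}\label{thm:graph}
Let scaled binary OXS valuations be given as graphs, and fix $\eps>0$.
\begin{enumerate}
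\item There is $\gamma>0$ such that a $(1+\eps)/k$-approximation to \mdmdp\ is NP-hard for every polynomial $k$ with $k(m)\le m^\gamma$.
\item A $1/k^{1-\eps}$-approximation to \mdmdp\ is NP-hard for every polynomial $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part let $\gamma=1/(2C)$, with $C$ from Lemma~\ref{lem:few}. For any $m\ge n^{2C}$ and $k\le m^\gamma$, Construction Three fits in $m$ items. Now apply Corollary~\ref{cor:gap}.

For the second part, suppose $k(m)\le m^c$. Let $\gamma$ come from the first part, applied with an $\eps'$ such that $1+\eps'\le2^\eps$. Put $d:=\lceil4\max\{c,1/\eps\}\rceil$. Given a \textsc{Clique} instance on $n$ vertices, let $m$ be a sufficiently large fixed power of $n$, and let $k=k(m)$.

If $k\le m^\gamma$, reduce to Label Cover and argue as above, using $(1+\eps')/k\le k^{\eps-1}$. Otherwise put $b:=\lceil k^{1/d}\rceil$. Then $b\ge n^{2d+4}$ and $b^3\le k^{4/d}\le\min\{m,k^\eps\}$. Take the first $k$ types of Construction Four, which fits in $m$ items. If there is no clique, then $\opt\le r$. If there is one, Lemmas~\ref{lem:ladder} and~\ref{lem:many} give
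\[
\opt\ge\frac{k}{4(4da)^d}>\frac{kr}{b^3}\ge k^{1-\eps}r,
\]
because $4r(4da)^d=O(b^2n^{2d+3})$ is less than $b^3$ for large $n$. A $1/k^{1-\eps}$-approximation therefore earns more than $r$ exactly when there is a clique.
\end{proof}

\begin{theorem}\label{thm:dks}
Fix $\eps>0$ and a polynomial $k$. Suppose \mdmdp\ has a polynomial-time $(1+\eps)/k$-approximation for scaled binary OXS valuations given as graphs. Then \textsc{Gap-Densest-Subgraph} has a polynomial-time algorithm, and so Almost-ETH is false.
\end{theorem}

\begin{proof}
Suppose $k(m)\le m^c$. Put $d:=\lceil cC_0\rceil$ and $m:=b^{C_0}$, so that $k(m)\le b^d$. Take the first $k(m)$ types of Construction Five, and apply Lemma~\ref{lem:tight}, Corollary~\ref{cor:gap} and Fact~\ref{f:man}.
\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:ladder}}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
Put $X_0=\emptyset$ and $p_0=0$. Type $j$ weakly prefers option $j$ to option $j-1$, so $p_j-p_{j-1}\le h^{j-1}(u_j(X_j)-u_j(X_{j-1}))$. The revenue is therefore
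\[
\sum_jh^{1-j}(p_j-p_{j-1})\le\sum_j\big(u_j(X_j)-u_j(X_{j-1})\big)=u_k(X_k)+\sum_{j<k}\big(u_j(X_j)-u_{j+1}(X_j)\big),
\]
and $u_k(X_k)\le r$.

For the second part, offer $Y_0$ for free and each other $Y_j$ at price $h^{j-1}g$. Give each type a favorite option, breaking ties toward the higher price. This is a feasible mechanism. For $i<j$, the utility of type $j$ for option $j$ is $h^{j-1}(u_j(Y_j)-g)\ge v_j(Y_i)$, which is at least its utility for option $i$. So type $j$ takes an option of index at least $j$, and pays at least $h^{j-1}g$. Its probability is at least $(1-\eta)h^{1-j}$. Summing over $j$ gives the bound.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:hidden}}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
We twice use the bound $\binom r\rho Q^{-\rho}\le(eh/Q)^\rho\le2^{-\rho}$.

A random function $[r]\to[Q]$ agrees with a given one in at least $\rho$ places with probability at most $2^{-\rho}$. A greedy choice thus yields $2^\rho$ functions that pairwise agree in fewer than $\rho$ places. Take their graphs as the sets $A_j$.

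By~\eqref{eq:flat}, $u_j(S_j)=r$. For $i\ne j$ we have $u_j(S_i)\le\rho+|S_i\cap S_j|\le2\rho$. This gives the separation.

Given $S$, fix a subset $S'\subseteq S$ of size $\min\{r,|S|\}$. If $|S'\cap H|\le\rho$, then $u_j(S')=|S'|$ for all $j$, and $S$ is not revealing. Any $\rho$ given items all lie in $H$ with probability at most $Q^{-\rho}$. A union bound over the $\rho$-subsets of $S'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bh}]
Write $u=u_{\mathcal F}$. For $|J|\le4h$, the bound on intersections gives
\begin{equation}\label{eq:large}
\Psi(\emptyset,J)\ge\rho|J|-\binom{|J|}2\frac{\rho}{4h}\ge\frac{\rho|J|}2 .
\end{equation}
Hence $u(\emptyset)=0$. Adding an item to $S$ raises each $\Psi(S,J)$ by $0$ or $1$, so the same is true of $u$.

Next we show $u(S)+u(T)\ge u(S\cup T)+u(S\cap T)$. If $u(S)=r$ or $u(T)=r$, this follows from monotonicity. Otherwise let $J$ and $K$ attain the minima for $S$ and $T$. The size of a union is submodular, and the subtracted sum is modular, so
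\[
\Psi(S,J)+\Psi(T,K)\ge\Psi(S\cup T,J\cup K)+\Psi(S\cap T,J\cap K).
\]
The last term is at least $u(S\cap T)$. The term before it is at least $u(S\cup T)$. This holds by definition if $|J\cup K|\le2h$, and otherwise~\eqref{eq:large} shows that the term is at least $h\rho=r$.

In the final claim, the ``if'' direction is immediate. Conversely, let $|I|\le r$ and $u(I)<|I|$. Take an inclusion-minimal $J$ with $|J|\le2h$ and $\Psi(I,J)<|I|$. It is nonempty because $\Psi(I,\emptyset)=|I|$. For $F\in J$ and $J'=J\setminus\{F\}$, minimality gives
\[
0>\Psi(I,J)-\Psi(I,J')=\rho-\Big|F\cap\Big(I\cup\bigcup J'\Big)\Big|\ge\rho-|F\cap I|-2h\cdot\frac\rho{4h}.
\]
Thus $|F\cap I|>\rho/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Distinct sets $H_\varphi$ share fewer than $n\le\rho/(4h)$ items, so Lemma~\ref{lem:bh} applies.

The greedy algorithm computes $u_j$ by testing whether $u_j(I)=|I|$ for sets $I$ of size at most $r$. Since $\rho/2\ge\sqrt{nr}$, Fact~\ref{f:gs} lists every $\varphi$ with $|H_\varphi\cap I|>\rho/2$. Keep those that satisfy $\Phi$, and evaluate $\Psi(I,J)$ for every $J$ formed from at most $2h$ of them. By Lemma~\ref{lem:bh} this decides the test. As $h$ is constant, the procedure takes polynomial time, and it can be compiled into a circuit.

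If $\Phi$ is unsatisfiable, all $u_j$ are equal. Suppose instead that $\varphi$ satisfies $\Phi$. The set $S_{\varphi,j}$ has $r$ items. It is disjoint from $H_\varphi\setminus S_{\varphi,j}$, and it meets each other member of $\mathcal F_j$ in fewer than $n\le\rho/2$ items. So $u_j(S_{\varphi,j})=r$ by Lemma~\ref{lem:bh}. For $i\ne j$,
\[
u_j(S_{\varphi,i})\le\Psi\big(S_{\varphi,i},\{H_\varphi\setminus S_{\varphi,j}\}\big)=\rho+|A_i\cap A_j|\le2\rho.\qedhere
\]
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:graphs}}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
We have $L'=O(h\log(hk))$, and a coordinate in $[h]$ consists of $\log h$ bits. As $k\ge2$, Fact~\ref{f:nn} bounds $|Z|$ by a power of $k$ that depends only on $\eps$. The alphabet is constant, so the bound on the number of items follows.

\emph{YES instances.} Let $K$ be the set of atoms chosen by a satisfying assignment. Then $N^+(K)=\Omega$. Also $|N^-(K)|\le2\eta|\Omega|$, since $K$ uses only two labels at the ends of any edge. Let $Y_j$ consist of all clones in group $j$ of atoms in $K$. There are $r$ clones of each atom, so every neighbor of $Y_j$ can be matched, and $u_j(Y_j)=|\Omega||Z|\ge(1-\eta)r$. For $i<j$, at most a $2\eta$ fraction of $Z$ has $z_i=1$. So $Y_i$ has at most $4\eta r$ neighbors in the graph of $u_j$, and $u_j(Y_i)\le4\eta r$.

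\emph{NO instances.} We first show that every set $X$ of atoms satisfies
\begin{equation}\label{eq:dev}
|N^+(X)\setminus N^-(X)|\le\tfrac12\eta^2|\Omega| .
\end{equation}
A test $(e,\theta)$ in this difference marks no label used in $X$, and $X$ has an atom on $e$. If $X$ uses more than $L$ labels at the ends of $e$, then at most a $(1-\eta)^L\le\eta^2/4$ fraction of the maps $\theta$ qualify. Now consider the remaining edges on which $X$ has an atom. Giving each vertex a random label among those used in $X$ satisfies each such edge with probability at least $1/L^2$. So they form at most an $L^2s=\eta^2/4$ fraction of all edges. This proves~\eqref{eq:dev}.

For $I\subseteq[k]$, let $\pi(I)$ be the fraction of $z\in Z$ with $z_i\ne1$ for all $i\in I$. For $j\notin I$,
\begin{equation}\label{eq:pi}
\pi(I\cup\{j\})\le(1-\eta)\pi(I)+\xi .
\end{equation}
Indeed, if $|I|<L'$ then both fractions are within $\xi/2$ of their values under the uniform distribution. If $|I|\ge L'$, the left side is at most $(1-\eta)^{L'}+\xi/2\le\xi$.

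The graphs of $u_j$ and $u_{j+1}$ differ only on group $j$. Let $X$ be a set of items that meets this group, and let $I$ be the set of groups $i<j$ that it meets. Let $\alpha$ be the fraction of $\Omega'$ outside the sets $N^\pm(\{x\})$ assigned to the items of $X$ in graph $j$. Define $\alpha'$ likewise for graph $j+1$. The fractions of slots with no neighbor in $X$ are then $\alpha\pi(I)$ and $\alpha'\pi(I\cup\{j\})$ respectively.

The dummy elements ensure $\alpha\ge\eta/2$, and~\eqref{eq:dev} gives $\alpha'\le\alpha+\eta^2/2$. Hence $(1-\eta)\alpha'\le\alpha$, and~\eqref{eq:pi} yields $\alpha'\pi(I\cup\{j\})\le\alpha\pi(I)+\xi$. So every set of items loses at most $\xi r$ neighbors from graph $j$ to graph $j+1$. By~\eqref{eq:konig}, $u_j\le u_{j+1}+\xi r$ pointwise, and the leak is at most $k\xi r=\eta r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
We claim that
\begin{equation}\label{eq:hyper}
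u_{\mathcal H}(S)=\min\Big\{|S|,\ \min_{|X|\le s}\big(r-e_{\mathcal H}(X)+|S\cap(X\times[W])|\big)\Big\}.
\end{equation}
By K\"onig's theorem, $u_{\mathcal H}(S)$ is the minimum of $r-|J|+|S\cap N(J)|$ over sets $J$ of slots. Taking $J$ to be the hyperedges inside $X$ shows ``$\le$''.

For ``$\ge$'', consider any $J$. If it contains a universal slot, its value is at least $|S|$. Otherwise $N(J)=X\times[W]$, where $X$ is the union of its hyperedges, and $|J|\le e_{\mathcal H}(X)\le W$. If $|X|\le s$, its value is at least the term for $X$ in~\eqref{eq:hyper}. If $|X|>s$, at most $r-W$ items lie outside $N(J)$, so its value is at least $r-W+|S|-(r-W)=|S|$.

The first statement follows from~\eqref{eq:hyper}. For the second, $S=(V\setminus X)\times[W]$ has $r$ items. The term for a set $X'$ is $r-e_{\mathcal H}(X')+W|X'\setminus X|$. This is at least $r$ unless $X'\subseteq X$, so the minimum is attained at $X'=X$.
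\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
We have $|V|=O(bn)$, so there are $W|V|=O(b^2n^3)$ items. For $p$ of depth $\ell$,
\begin{equation}\label{eq:room}
s-|D_p|=\sigma_\ell-1=|F_\ell|+\kappa .
\end{equation}
Fix $X\subseteq V$ with $|X|\le s$. By~\eqref{eq:room}, $X$ cannot contain $D_p$ for two siblings $p$. So the nodes $p$ with $D_p\subseteq X$ are the prefixes of a single node $\pi$, of some depth $L\ge0$. Only hyperedges belonging to these nodes can lie in $X$. For $\ell\le L$, let $g_\ell$ be the number of $e\in E(G)$ with $D_{\pi|\ell}\cup F_\ell\cup e\subseteq X$. The definition of $\mathcal H_j$ then gives
\begin{equation}\label{eq:count}
e_{\mathcal H_j}(X)=\begin{cases}
da&\text{if $j$ precedes the subtree of $\pi$,}\\
La&\text{if $j$ is in the subtree of $\pi$,}\\
(\ell-1)a+g_\ell&\text{if $j$ follows that subtree, and first differs from $\pi$ at position $\ell$.}
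\end{cases}
\end{equation}

\emph{No clique.} If $g_\ell>0$, then $X$ has at most $\kappa$ vertices of $G$ by~\eqref{eq:room}. Hence $0\le g_\ell\le a$. As $j$ increases, the three cases of~\eqref{eq:count} occur in order, and within the last case $\ell\le L$ never increases. So $e_{\mathcal H_j}(X)$ never increases. By Lemma~\ref{lem:hyper}, the leak is zero.

\emph{A clique $K$ of size $\kappa$.} For $p$ of depth $\ell$, the set $X_p:=D_p\cup F_\ell\cup K$ has size $s$. For this set, $\pi=p$ and $g_\ell=a+1$. Let $S_p:=(V\setminus X_p)\times[W]$, so that $u_j(S_p)=r-e_{\mathcal H_j}(X_p)$. Put $\beta:=1/(4da)$. The lottery $Y_j$ gives $S_{j|\ell}$ with probability $\beta^\ell$ for each $\ell\in[d]$, and gives all items otherwise. In particular $u_j(Y_j)\ge1/2$.

Let $i<j$ first differ at position $\ell$. By~\eqref{eq:count}, the difference $u_j(S_{j|\ell'})-u_j(S_{i|\ell'})$ is $0$ for $\ell'<\ell$, is $1$ for $\ell'=\ell$, and is at least $-da$ for $\ell'>\ell$. Therefore
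\[
u_j(Y_j)-u_j(Y_i)\ge\beta^\ell-da\sum_{\ell'>\ell}\beta^{\ell'}\ge\beta^\ell(1-2da\beta)\ge\tfrac12\beta^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sets}]
For the first part, let $Q$ be the least power of two with $Q\ge n^4$. Put $\Omega:=\F_Q^3$, and fix $I\subseteq\F_Q$ of size $\mu Q$. Give each node $p$ its own polynomial $f_p$ over $\F_Q$ of degree at most $d^2$. This is possible since $Q^{d^2+1}\ge2b^d$. Let
\[
A_p:=\{(x,y,z):yf_p(x)+z\in I\},
\]
which has density $\mu$. If $f_p(x)\ne f_{p'}(x)$, then $yf_p(x)+z$ and $yf_{p'}(x)+z$ are independent and uniform for random $(y,z)$. So $A_p\cap A_{p'}$ has density at most $\mu^2+d^2/Q\le2\mu^2$.

Given $t$ of the sets, the number containing a random point has mean $t\mu$ and variance at most $t\mu+t^2d^2/Q$. By Chebyshev's inequality, it is zero with probability at most $1/(t\mu)+d^2/(Q\mu^2)=O(n^{-3})$. This is below $\eta\mu/n^2$ for large $n$.

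For the second part, let $\lambda:=1+\lceil2\log_2b\rceil=O(\log n)$. Choose a power of two $q$ in $[\eta/(2\kappa\lambda),\,\eta/(\kappa\lambda)]$. Embed $V(G)$ in a field $\F$ of characteristic two with $n^2\le|\F|<2n^2$, and fix $I'\subseteq\F$ of size $q|\F|$. A \emph{seed} $(y,z)\in\F^2$ selects the vertices $v$ with $yv+z\in I'$. A random seed selects the vertices pairwise independently, each with probability $q$. So it misses a set $U$ with $|U|>\kappa\log^2n$ with probability at most $1/(q|U|)\le2h\lambda/\log^2n\le1/4$.

Place the graph of Fact~\ref{f:walk} on the seeds. For each walk of $\lambda-1$ steps, put into $\mathcal Z$ the set of vertices selected by some seed on the walk. Each seed on a random walk is uniform, so a given vertex is included with probability at most $\lambda q\le\eta/\kappa$. The set $U$ is missed with probability at most $2^{1-\lambda}\le b^{-2}$. Finally, $|\mathcal Z|=|\F|^2\Delta^{\lambda-1}\le4\Delta n^4b^{2\log_2\Delta}$.
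\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
There are $|E(G)||\Omega|M=O(n^{14}b^2|\mathcal Z|)$ items. Since $b\ge n^4$, this is at most $b^{C_0}$ for large $n$, with $C_0$ independent of $d$ and $\eps$.

\emph{YES instances.} Let $K$ be a $\kappa$-clique with edge set $E(K)$. Put $S_j:=E(K)\times A_j\times[M]$, which has $r$ items. It is disjoint from $T_j$. So in the graph of $u_j$, each of its items is adjacent to all test slots and all universal slots. Hence $u_j(S_j)\ge(1-\eta)r$.

Let $i\ne j$ be another leaf. The set $A_i$ shares at most $2\mu^2|\Omega|$ points with each of the $d$ sets $A_{j|\ell}$. So $|S_i\setminus T_j|\le2d\mu r\le\eta r$. A test slot for $Z$ is adjacent to $S_i\cap T_j$ only if $Z$ meets $K$, and this holds for at most $\eta r$ test slots. There are $2\eta r$ other slots. By~\eqref{eq:konig} with $X=S_i\cap T_j$, we get $u_j(S_i)\le4\eta r$.

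\emph{NO instances.} Call a set $X$ of items \emph{large} if $|X|>\eta r$. A large set has two properties.
\begin{enumerate}
\item[(a)] It lies in $T_p$ for fewer than $t$ non-root nodes $p$. Indeed, its items have more than $\eta r/(|E(G)|M)\ge\eta\mu|\Omega|/n^2$ distinct points, so Lemma~\ref{lem:sets} shows that fewer than $t$ sets $A_p$ avoid them all.
\item[(b)] In the graph of $u_j$, at most $a_d$ test slots have no neighbor in $X$, and there are none unless $X\subseteq T_j$. Indeed, the items of $X$ have more than $\eta\mu\binom\kappa2$ distinct edges. By averaging over $\kappa$-sets, any set of at most $\kappa\log^2n$ vertices spans at most $\frac12(\kappa\log^2n)^2/\log^5n\le2\binom\kappa2/\log n$ edges. So for large $n$ the edges of $X$ touch more than $\kappa\log^2n$ vertices. By Lemma~\ref{lem:sets}, at most a $b^{-2}$ fraction of $\mathcal Z$ avoids them all.
\end{enumerate}

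Let $j'$ be the leaf after $j$, and let $X$ be large. We show that no more slots miss $X$ in graph $j'$ than in graph $j$. Let $p$ be the shortest prefix of $j'$ that is not a prefix of $j$, and let $\ell$ be its depth. Graph $j$ has $a_\ell$ token slots for $p$, and graph $j'$ has none.

Call a slot of graph $j'$ \emph{new} if it is a test slot, or a token slot of a proper descendant of $p$. Every other token slot of graph $j'$ also occurs in graph $j$. A new slot is adjacent to all items outside $T_p$. So if $X\not\subseteq T_p$, no new slot misses $X$, and the claim holds.

Suppose $X\subseteq T_p$. The $a_\ell$ token slots for $p$ miss $X$ in graph $j$, so it suffices to show that at most $a_\ell$ new slots miss $X$. If $\ell=d$, this is (b). If $\ell<d$, count the test slots as belonging to the node $j'$, which has no token slots in graph $j'$. By (a) and (b), the new slots that miss $X$ belong to fewer than $t$ nodes, and each node contributes at most $a_{\ell+1}$. The total is at most $ta_{\ell+1}=a_\ell$.

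Both graphs have $r$ slots, so every large set has at least as many neighbors in graph $j'$ as in graph $j$. Now let $X\subseteq S$ attain the minimum in~\eqref{eq:konig} for $u_{j'}(S)$. If $X$ is large, it follows that $u_j(S)\le u_{j'}(S)$. If it is not, the $\eta r$ universal slots give $|N(X)|\ge|X|$, and then $u_{j'}(S)\ge|S|\ge u_j(S)$. So the leak is zero.
\end{proof}

\end{document}
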